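\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\def\eE{\mathbb E}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cD{\mathcal D}
\def\Cno{\mathcal C^{\sf wo\text{-}fb}}
\def\Cfb{\mathcal C^{\sf fb}}
\def\Cr{\mathcal C^{\rho}}
\def\Caug{\mathcal C_{\sf aug}}
\def\laug{\lambda_{\sf aug}}

\begin{document}
\title{On the Capacity Enlargement of Discrete Memoryless Broadcast Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feedback leaves the capacity region of a physically degraded broadcast channel (BC) unchanged. It is known to enlarge the region of certain other discrete memoryless BCs, but for most of them the question has been open, in part because the region is unknown even without feedback. We show that enlargement is the rule. For any finite alphabets with at least two letters each, feedback of arbitrarily small rate from either receiver enlarges the capacity region of every two user BC outside a closed set of measure zero. We also prove an exact converse to El Gamal's theorem on physically degraded channels for two classes of nontrivial BCs. The first consists of all binary input BCs, one support pattern excepted. The second consists of the more capable BCs whose stronger receiver has an optimal input of full support, and there even the sum capacity increases. These results rest on a determination of the slope of the feedback capacity region at its corner points, which turns out to be that of the Ozarow--Leung outer bound. The main tool is a two-slot scheme that forwards the outputs of one receiver to the other while the former is served at its full capacity.
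\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{hannon} proved that the capacity of a discrete memoryless channel (DMC) is the same with and without feedback~\cite{Shannon56}. El Gamal extended this to the physically degraded Broadcast Channel (BC)~\cite{Gamal78}. Soon afterwards, Dueck constructed a BC whose capacity region does grow with feedback~\cite{Dueck80}, and Ozarow and Leung showed the same for the Gaussian BC with independent noises~\cite{OL84}. This raised the question of which behaviour is the typical one. General achievable regions with feedback were proposed by Kramer~\cite{Kramer03}, Shayevitz and Wigger~\cite{SW13}, and Venkataramanan and Pradhan~\cite{VP13}, and each of them yields an enlargement in particular examples. For erasure BCs whose receivers know the erasure events, the feedback capacity region is known~\cite{GT09,Wang12}.

The work closest to ours is that of Wu and Wigger~\cite{WW16}. They observe that when one receiver decodes the cloud center of a code with room to spare, this room can carry a description of the other receiver's outputs at no cost. In this way they obtain an enlargement, at any positive feedback rate, for the class of strictly essentially less noisy BCs, and for BCs made of a binary symmetric channel (BSC) and a binary erasure channel (BEC) over a large range of parameters. Bracher and Wigger obtained an enlargement for a semideterministic BC~\cite{BW17}. As pointed out in~\cite{WW16}, the question remained open for most discrete memoryless BCs. There are two obstacles. Spare decoding room need not exist, for instance when the two marginal channels are equal. Moreover, the region to be improved upon is unknown in general, and it can be larger than Marton's inner bound~\cite{HLL26}.

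Our approach comes from Ravi, Pillai, Prabhakaran and Wigger~\cite{RPPW20}, who determined when passive noisy feedback enlarges the capacity region of a Gaussian BC. Their direct part has two ingredients. One is a two-slot scheme in which only the second slot depends on the feedback. The other is to seek the gain only where one user has a very small rate, and to spend everything else on a point-to-point code for the other user. We use both. Their scheme is linear and relies on zero forcing, which has no meaning for general alphabets. We replace it by the requirement that the second input be independent of the first output at the user with the large rate, in the spirit of posterior matching~\cite{SF11}. This leaves enough freedom to signal to the other user. The signal is then used to forward channel outputs as in~\cite{WW16}, but no spare decoding room is needed. Working at a corner point also removes the second obstacle, since the K\"orner--Marton outer bound is sharp enough there for our purpose. Corner slopes without feedback were studied by Nair, Kim and El Gamal~\cite{NKE16}. The main points of the paper are the following:
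\begin{itemize}
\item feedback enlarges the capacity region of almost every discrete memoryless BC, under a condition that can be read off the transition matrix.
\item for two large classes of BCs, feedback helps if and only if the channel is not physically degraded.
\item the slope of the feedback capacity region at a corner point is determined exactly under a mild condition. For some channels this gives a whole segment of the boundary.
\end{itemize}

\subsection{Notations:}
All alphabets are finite and logarithms are to base $2$. We write $U^n$ for $(U_1,\dots,U_n)$, $D(\cdot\|\cdot)$ for relative entropy and $h(\cdot)$ for the binary entropy function. For an input distribution $r$ and a channel $V$, the output distribution is $rV$, and $I_r$ denotes mutual information when $X\sim r$. We put $\mu(r)\triangleq 1-\max_x r(x)$. A channel is \emph{positive} if all its transition probabilities are positive. An auxiliary variable $U$ always satisfies $U\to X\to(Y_1,Y_2)$, and $r_u$ is the law of $X$ given $U=u$.

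\subsection{Paper Organization:}
Section~\ref{sec:model} describes the model and states the two main theorems with their corollaries. Section~\ref{sec:useless} gives two channels that delimit the results. The outer bounds are developed in Section~\ref{sec:converse}. Section~\ref{sec:achieve} presents the coding scheme and completes the proofs, and Section~\ref{sec:conc} lists what remains open.

\section{Model and Results}\label{sec:model}

Consider a discrete memoryless BC with law $P(y_1,y_2|x)$ on $\cX\times\cY_1\times\cY_2$. Its marginal channels are $P_1$ and $P_2$, with capacities $C_1$ and $C_2$. We assume throughout that $C_1,C_2>0$, since otherwise only one user can be served and feedback is useless. Independent uniform messages $W_1,W_2$ of rates $R_1,R_2$ are sent in $n$ channel uses, and receiver $j$ decodes $W_j$ from $Y_j^n$. With \emph{perfect feedback}, the input $X_i$ is a function of $(W_1,W_2,Y_1^{i-1},Y_2^{i-1})$. With \emph{feedback of rate $\rho$ from receiver~2}, as in~\cite{WW16}, that receiver returns after use $i$ a function $F_i\in\mathcal F_i$ of $Y_2^i$, where $\prod_i|\mathcal F_i|\le 2^{n\rho}$. The input $X_i$ is then a function of $(W_1,W_2,F^{i-1})$.

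\begin{defn}
A capacity region is the closure of the set of rate pairs that are achievable with vanishing average error probability. It is denoted by $\Cno$ without feedback, by $\Cr$ with feedback of rate $\rho$ from receiver~2, and by $\Cfb$ with perfect feedback.
\end{defn}

Thus $\Cno\subseteq\Cr\subseteq\Cfb$. The BC is \emph{physically degraded} if $I_r(X;Y_1|Y_2)=0$ or $I_r(X;Y_2|Y_1)=0$ for one, and hence every, $r$ of full support. In that case the three regions are equal~\cite{Gamal78}. We ask when the first inclusion is strict.

\begin{defn}
The BC is \emph{nowhere degraded} if, whenever $X$ is uniform on two distinct input letters, the four quantities
\begin{equation}\label{eq:four}
I(X;Y_1),\quad I(X;Y_2),\quad I(X;Y_1|Y_2),\quad I(X;Y_2|Y_1)
\end{equation}
are all positive.
\end{defn}

For a region $\mathcal C$, define its slope at the corner point $(0,C_2)$ by
\[
\Lambda(\mathcal C)\triangleq\inf\{\lambda\ge0:\ R_1\le\lambda(C_2-R_2)\text{ for all }(R_1,R_2)\in\mathcal C\},
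\]
with $\inf\emptyset=\infty$. This is the largest rate that user~1 can gain per bit given up by user~2. Our main result is the following.

\begin{theorem}\label{thm:main}
Let the BC be nowhere degraded, and suppose that for some finite $L$,
\begin{equation}\label{eq:L}
I_r(X;Y_1)\le L\,I_r(X;Y_2)\quad\text{for all } r.
\end{equation}
Then $\Cr\neq\Cno$ for every $\rho>0$. If the BC is nowhere degraded and $P_1$ is positive, then \eqref{eq:L} holds automatically, and moreover $\Lambda(\Cr)>\Lambda(\Cno)$.
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:corner} below describes $\Cr$ near its corner, and Section~\ref{sec:converse} bounds $\Cno$ there. The two are compared in Sections~\ref{sec:positive} and~\ref{sec:general}.
\end{IEEEproof}

Following Ozarow and Leung~\cite{OL84}, consider the \emph{augmented} BC in which receiver~1 observes $(Y_1,Y_2)$. Its capacity region $\Caug$ without feedback consists of the nonnegative pairs with
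\begin{equation}\label{eq:aug}
R_1\le I(X;Y_1,Y_2|U),\qquad R_2\le I(U;Y_2)
\end{equation}
for some $(U,X)$~\cite{GamalKim11}. Let $p^*$ be a capacity achieving input for $P_2$ and let $q^*=p^*P_2$. Recall that $q^*$ is unique and that $D(P_2(\cdot|x)\|q^*)\le C_2$ for all $x$, with equality on the support of $p^*$~\cite[Sec.~4.5]{Gallager68}. Put
\[
\Delta(r)\triangleq C_2-D(rP_2\|q^*).
\]
Since $\sum_x r(x)D(P_2(\cdot|x)\|q^*)=I_r(X;Y_2)+D(rP_2\|q^*)$, we have
\begin{equation}\label{eq:Delta}
\Delta(r)\ge I_r(X;Y_2),\quad\text{with equality if }\operatorname{supp}r\subseteq\operatorname{supp}p^*.
\end{equation}
For $T=Y_1$ or $T=(Y_1,Y_2)$, let
\[
\lambda(T)\triangleq\inf\{\lambda\ge0:\ I_r(X;T)\le\lambda\Delta(r)\text{ for all }r\},
\]
and write $\lambda_0\triangleq\lambda(Y_1)$ and $\laug\triangleq\lambda(Y_1,Y_2)$.

\begin{theorem}\label{thm:corner}
Suppose that some capacity achieving input $p^*$ for $P_2$ satisfies
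\begin{equation}\label{eq:A}
I_{p^*}(X;Y_1)>0\quad\text{and}\quad I_{p^*}(X;Y_1|Y_2)>0.
\end{equation}
Then for every $\rho>0$ there is a $\tau\in(0,1)$ such that
\begin{equation}\label{eq:sandwich}
(1-\tau)\,(0,C_2)+\tau\,\Caug\ \subseteq\ \Cr\ \subseteq\ \Cfb\ \subseteq\ \Caug .
\end{equation}
Moreover, $\Lambda(\Cr)=\Lambda(\Cfb)=\laug>1$.
\end{theorem}
\begin{IEEEproof}
The last inclusion and the identity $\Lambda(\Caug)=\laug$ are shown in Section~\ref{sec:conv:fb}. The first inclusion is shown in Section~\ref{sec:boot}. Shrinking a region towards $(0,C_2)$ does not change $\Lambda$, so all four regions in \eqref{eq:sandwich} have slope $\laug$. Finally, taking $r=p^*$ gives $\laug\ge1+I_{p^*}(X;Y_1|Y_2)/C_2>1$.
\end{IEEEproof}

The following elementary estimate is used several times. Its proof is in the Appendix.

\begin{lemma}\label{lem:linear}
If the BC is nowhere degraded, there is a $c>0$ such that for every $r$, each of the four quantities in \eqref{eq:four}, computed under $r$, is at least $c\,\mu(r)$. If $P_1$ is positive, there is a finite $K>0$ with $I_r(X;Y_1)\le K\mu(r)$ for every $r$.
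\end{lemma}

We now draw the consequences of the two theorems.

\begin{corollary}[Almost every BC]\label{cor:generic}
Fix alphabets with at least two letters each. Outside a closed set of Lebesgue measure zero in the space of transition laws, feedback of any positive rate from either receiver alone enlarges the capacity region. This holds in particular whenever $P=P_1P_2$ and each marginal is positive with pairwise distinct rows.
\end{corollary}
\begin{IEEEproof}
Theorem~\ref{thm:main} applies, in either order of the receivers, to every positive nowhere degraded BC. A positive BC fails to be nowhere degraded exactly when, for some $x\ne x'$ and some $j$, either $P_j(\cdot|x)=P_j(\cdot|x')$ or
\[
P(y_1,y_2|x)P_j(y_j|x')=P(y_1,y_2|x')P_j(y_j|x)\quad\text{for all }y_1,y_2.
\]
For a positive product channel, the last display says that the other marginal has two equal rows. Hence the product channels in the statement satisfy none of these finitely many polynomial systems, and each system defines a closed null set. The laws with a zero entry also form a closed null set.
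\end{IEEEproof}

For a binary input, let $\cD_j\subseteq\{0,1\}$ be the set of letters $x$ for which some output $y$ has $P_j(y|x)>0=P_j(y|1-x)$. Call the BC \emph{oppositely skewed} if one of $\cD_1,\cD_2$ is $\{0\}$ and the other is $\{1\}$. A pair of oppositely oriented Z-channels is an example.

\begin{corollary}[Binary input]\label{cor:binary}
For a binary input BC that is not oppositely skewed, $\Cfb=\Cno$ if and only if the BC is physically degraded. If it is not physically degraded, any positive feedback rate from a suitable single receiver gives an enlargement.
\end{corollary}
\begin{IEEEproof}
The ``if'' part is~\cite{Gamal78}. A binary input BC that is not physically degraded is nowhere degraded, so it remains to check \eqref{eq:L}. The sets $\cD_1,\cD_2$ are nested, and we label the receivers so that $\cD_1\subseteq\cD_2$. Let $x$ be a letter with $r(x)=t\in(0,\frac12]$.

If $x\notin\cD_1$, then $D(P_1(\cdot|x)\|P_1(\cdot|1-x))$ is finite and $I_r(X;Y_1)$ is at most $t$ times this number. On the other hand, $I_r(X;Y_2)\ge ct$ by Lemma~\ref{lem:linear}.

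If $x\in\cD_1$, then some output $y$ of $P_2$ identifies $x$. Keeping only this output in the sum $I_r(X;Y_2)=\sum_{y'}\Pr(Y_2=y')D(P_{X|Y_2=y'}\|r)$ gives $I_r(X;Y_2)\ge P_2(y|x)\,t\log(1/t)$. On the other hand, $I_r(X;Y_1)\le h(t)\le2t\log(1/t)$.
\end{IEEEproof}

Receiver~2 is \emph{more capable} if \eqref{eq:L} holds with $L=1$. This covers all stochastically degraded and less noisy BCs, including those with equal marginals.

\begin{corollary}[Sum capacity]\label{cor:sum}
Let receiver~2 be more capable, and let $P_2$ have a capacity achieving input of full support. If the BC is physically degraded, then $\Cfb=\Cno$. Otherwise, feedback of any positive rate from receiver~2 strictly increases the sum capacity.
\end{corollary}
\begin{IEEEproof}
The first case is~\cite{Gamal78}. In the second, \eqref{eq:A} holds for the input of full support. Taking $U$ constant in \eqref{eq:aug} and applying \eqref{eq:sandwich} gives a point of $\Cr$ with sum rate $C_2+\tau I_{p^*}(X;Y_1|Y_2)$. Without feedback, the bound \eqref{eq:KM} below gives $R_1+R_2\le I(U;Y_2)+I(X;Y_2|U)\le C_2$.
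\end{IEEEproof}

\begin{corollary}[Two binary families]\label{cor:examples}
Let $0<\alpha<\frac12$, $0<\beta<1$ and $\rho>0$, and let the two noises be independent.
\begin{enumerate}
\item If both marginals are $\mathrm{BSC}(\alpha)$, then $\Lambda(\Cno)=1$ and $\Lambda(\Cr)=\Lambda(\Cfb)=2$.
\item If $P_1$ is $\mathrm{BSC}(\alpha)$ and $P_2$ is $\mathrm{BEC}(\beta)$, then the boundaries of $\Cr$ and $\Cfb$ contain a segment of positive length that starts at $(0,1-\beta)$ and lies on the line
\[
\frac{R_1}{1-\beta h(\alpha)}+\frac{R_2}{1-\beta}=1 .
\]
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In both cases $p^*$ is uniform, \eqref{eq:A} holds, and $\Delta(r)=I_r(X;Y_2)$.

In the first case $\Cno$ is the time division region. Also $I_r(X;Y_1,Y_2)\le2I_r(X;Y_2)$. As $t=r(1)\to0$, the ratios $I_r(X;Y_2)/t$ and $I_r(X;Y_1,Y_2)/t$ tend to $d$ and $2d$, where $d=D(P_2(\cdot|1)\|P_2(\cdot|0))$. So $\laug=2$.

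In the second case $\Delta(r)=(1-\beta)H(X)$ and $I_r(X;Y_1,Y_2)=(1-\beta)H(X)+\beta I_r(X;Y_1)$. By Mrs.\ Gerber's lemma~\cite{GamalKim11}, $I_r(X;Y_1)$ is a convex function of $H(X)$. Hence $I_r(X;Y_1)\le(1-h(\alpha))H(X)$, with equality for uniform $r$. Thus $\laug=(1-\beta h(\alpha))/(1-\beta)$, and $\Caug$ is the triangle below the stated line. Now apply \eqref{eq:sandwich}.
\end{IEEEproof}

\section{More on When Feedback Is Useless}\label{sec:useless}

One may wonder whether the mere absence of physical degradation always suffices for an enlargement. The two channels of this section show that, with more than two input letters, some further hypothesis is needed. They are not used in the proofs.

\subsection{A Switched BC}
Let $V$ be a positive DMC with capacity $C>0$ and optimal output distribution $q$. The input of the BC is a pair $X=(S,A)$ with $S\in\{1,2\}$. Receiver $S$ observes the output of $V$ with input $A$, and the other receiver observes an independent sample of $q$. This BC is positive and has conditionally independent outputs. It is not degraded in either direction, since each receiver can tell apart two inputs that the other cannot. For any feedback code,
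\[
I(W_j;Y_j^n)\le\sum_{i=1}^n I(X_i;Y_{j,i})\le\sum_{i=1}^n\eE\,D(P_j(\cdot|X_i)\|q)\le C\sum_{i=1}^n\Pr(S_i=j).
\]
By Fano's inequality $R_1+R_2\le C$, which time division attains. So the rows in Corollary~\ref{cor:generic} cannot be allowed to coincide.

\subsection{A Degraded BC with an Unused Letter}
Let $\cX=\{0,1,*\}$. For $x\in\{0,1\}$, let $Y_2=x$ and let $Y_1$ be the output of a $\mathrm{BSC}(1/4)$. For $x=*$, let $Y_1,Y_2$ be independent uniform bits. This BC is stochastically, but not physically, degraded. Let $Q$ be the law of $(Y_1,Y_2)$ when $X$ is uniform on $\{0,1\}$. Then $D(P(\cdot|x)\|Q)$ equals $1$ for $x\in\{0,1\}$ and $\frac12\log\frac43$ for $x=*$. The sum capacity with feedback is therefore at most $\max_rI_r(X;Y_1,Y_2)\le1=C_2$. So the support condition in Corollary~\ref{cor:sum} cannot be dropped.

\section{Outer Bounds Near a Corner Point\\(Converse to Theorem~\ref{thm:corner})}\label{sec:converse}

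Both outer bounds that we need involve an auxiliary variable $U$. For a pair $(U,X)$, let
\[
\delta\triangleq C_2-I(U;Y_2)\ \ge0
\]
be the loss of user~2. The next lemma eliminates $U$ from the computation of slopes.

\begin{lemma}\label{lem:slope}
Let $T=Y_1$ or $T=(Y_1,Y_2)$, and let $0\le\lambda<\infty$. Then $I(X;T|U)\le\lambda\delta$ holds for all $(U,X)$ if and only if $\lambda\ge\lambda(T)$.
\end{lemma}
\begin{IEEEproof}
We have $I(U;Y_2)=\sum_uP_U(u)D(r_uP_2\|q^*)-D(P_{Y_2}\|q^*)$, that is,
\begin{equation}\label{eq:delta}
\delta=\sum_uP_U(u)\Delta(r_u)+D(P_{Y_2}\|q^*).
\end{equation}
If $\lambda\ge\lambda(T)$, then $I_{r_u}(X;T)\le\lambda\Delta(r_u)$ for each $u$. Averaging over $u$ gives the inequality.

Conversely, fix $r$ and $\epsilon\in(0,1)$. With probability $1-\epsilon$ let $U=X\sim p^*$. With probability $\epsilon$ let $U$ be a new symbol and $X\sim r$. Then $I(X;T|U)=\epsilon I_r(X;T)$. Since $\Delta$ vanishes at point masses on the support of $p^*$, \eqref{eq:delta} becomes
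\[
\delta=\epsilon\Delta(r)+D\bigl((1-\epsilon)q^*+\epsilon\, rP_2\,\big\|\,q^*\bigr)=\epsilon\Delta(r)+O(\epsilon^2).
\]
The last step holds because $rP_2$ is absolutely continuous with respect to $q^*$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $I_r(X;T)\le\lambda\Delta(r)$.
\end{IEEEproof}

\subsection{Perfect Feedback from Both Receivers}\label{sec:conv:fb}
Every feedback code for the original BC is also a feedback code for the augmented BC. The latter is physically degraded, so by~\cite{Gamal78} its capacity region with feedback is $\Caug$. Hence $\Cfb\subseteq\Caug$. By \eqref{eq:aug}, the inequality $R_1\le\lambda(C_2-R_2)$ holds on $\Caug$ exactly when $I(X;Y_1,Y_2|U)\le\lambda\delta$ for all $(U,X)$. Lemma~\ref{lem:slope} then gives $\Lambda(\Caug)=\laug$.

\subsection{No Feedback}
We use the K\"orner--Marton outer bound~\cite{Marton79}, which is also implied by that of Nair and El Gamal~\cite{NE07}. It states that for every $(R_1,R_2)\in\Cno$ there is a pair $(U,X)$ with
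\begin{equation}\label{eq:KM}
R_2\le I(U;Y_2),\qquad R_1+R_2\le I(U;Y_2)+I(X;Y_1|U).
\end{equation}
Let $\lambda\ge\max\{1,\lambda_0\}$ be finite. Adding $\lambda-1$ times the first inequality to the second, and using Lemma~\ref{lem:slope},
\[
R_1+\lambda R_2\le I(X;Y_1|U)+\lambda(C_2-\delta)\le\lambda C_2 .
\]
Therefore
\begin{equation}\label{eq:nofbslope}
\Lambda(\Cno)\le\max\{1,\lambda_0\}.
\end{equation}

\section{Two-Slot Achievable Schemes for the BC with Feedback\\(Direct Part to Theorems~\ref{thm:main} and~\ref{thm:corner})}\label{sec:achieve}

The plan is to serve user~2 at rate $C_2$ for most of the time. We show that during this time, anything known to both the transmitter and receiver~2 can be sent to receiver~1 at a positive rate, and that user~2 loses nothing by it.

\subsection{A Simple Two-Slot Scheme}
Assume \eqref{eq:A}, let $(X,Y_1,Y_2)$ have the law induced by $p^*$, and put $q_1=p^*P_1$. Since $I(X;Y_1|Y_2)>0$, there is a letter $z\in\cY_1$ for which
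\[
f(x,y)\triangleq\Pr(Y_1=z\,|\,X=x,Y_2=y)-\Pr(Y_1=z\,|\,Y_2=y)
\]
satisfies $\eE f(X,Y_2)^2>0$. We set $f=0$ on pairs $(x,y)$ of probability zero. Since $I(X;Y_1)>0$, there is a letter $z'\in\cY_1$ for which
\[
g(x)\triangleq P_1(z'|x)-q_1(z')
\]
satisfies $\eE g(X)^2>0$. By construction, $|f|\le1$, $|g|\le1$, $\eE[f|Y_2]=0$ and $\eE g=0$. Consequently
\begin{equation}\label{eq:fg}
\eE\bigl[f(X,Y_2)\mathbf 1\{Y_1=z\}\bigr]=\eE f^2,\qquad\eE\bigl[g(X)P_1(z'|X)\bigr]=\eE g^2,
\end{equation}
and for each $b\in\{-1,+1\}$,
\begin{equation}\label{eq:kernel}
Q_b(x'|x,y)\triangleq p^*(x')\bigl(1+b\,f(x,y)\,g(x')\bigr)
\end{equation}
is a probability distribution in $x'$.

In the first slot the transmitter sends $X\sim p^*$ and learns $Y_2$ by feedback. In the second slot it sends $X'\sim Q_b(\cdot|X,Y_2)$, which produces outputs $(Y_1',Y_2')$.

\noindent\textbf{Receiver 2:} Because $\eE[f|Y_2]=0$, for either value of $b$,
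\begin{equation}\label{eq:rx2}
\sum_xp^*(x)P_2(y|x)Q_b(x'|x,y)=q^*(y)\,p^*(x').
\end{equation}
Thus $X'$ has law $p^*$ and is independent of $Y_2$.

\noindent\textbf{Receiver 1:} By \eqref{eq:fg} and \eqref{eq:kernel},
\begin{equation}\label{eq:rx1}
\Pr(Y_1=z,\,Y_1'=z'\,|\,b)=q_1(z)q_1(z')+b\;\eE f^2\;\eE g^2 .
\end{equation}
This depends on $b$. Hence the DMC from $b$ to $(Y_1,Y_1')$ has a positive capacity, which we call $\gamma$.

\begin{lemma}\label{lem:link}
Fix $0<\gamma'<\gamma$ and $0<\eta<C_2$. Let $J$ be an index with at most $2^{m\gamma'}$ values and any given distribution, known to the transmitter and to receiver~2. Let $W$ be an independent uniform message with $\lfloor2^{2m(C_2-\eta)}\rfloor$ values. There is a code with $2m$ channel uses and $m$ feedback symbols from $\cY_2$ such that receiver~1 decodes $J$ and receiver~2 decodes $W$, with an error probability that vanishes as $m\to\infty$.
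\end{lemma}
\begin{IEEEproof}
Fix a code $j\mapsto b^m(j)$ for the DMC from $b$ to $(Y_1,Y_1')$ whose maximal error probability vanishes. For $W$ we use a random code whose symbols are tables, as in Shannon's strategies~\cite{Shannon58}. Independently for each message $w$ and each $i\le m$, draw $X_i(w)\sim p^*$. Given this letter, draw $X_i'(w;y,b)\sim Q_b(\cdot|X_i(w),y)$ independently for all $y\in\cY_2$ and $b\in\{-1,+1\}$.

Given $(w,j)$, write $b_i=b_i(j)$. In the $i$th pair of slots the transmitter sends $X_i(w)$, learns the output $Y_{2,i}$, and then sends $X_i'(w;Y_{2,i},b_i)$. Averaged over the codebook, the $m$ pairs are independent, and pair $i$ is distributed as the two-slot scheme with $b=b_i$. Receiver~1 therefore sees exactly the DMC for which $b^m(j)$ was designed, and decodes $J$ with vanishing error probability.

Receiver~2 knows $b^m$. For each message $\tilde w$ it computes
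\[
\ell(\tilde w)=\prod_{i=1}^m\frac{P_2\bigl(Y_{2,i}\,|\,X_i(\tilde w)\bigr)\;P_2\bigl(Y_{2,i}'\,|\,X_i'(\tilde w;Y_{2,i},b_i)\bigr)}{q^*(Y_{2,i})\;q^*(Y_{2,i}')},
\]
and it looks for a unique $\tilde w$ with $\log\ell(\tilde w)>2m(C_2-\eta/2)$.

By \eqref{eq:rx2}, both inputs of each transmitted pair have law $p^*$. Hence $\log\ell(w)$ is a sum of $m$ independent terms, each of mean $2C_2$ and of bounded variance. By Chebyshev's inequality, the true message passes the test with probability tending to one.

For $\tilde w\ne w$, the tables of $\tilde w$ are independent of the outputs. Given outputs $(y,y')$ in pair $i$, the numerator of the $i$th factor has mean
\[
\sum_{x,x'}p^*(x)P_2(y|x)Q_{b_i}(x'|x,y)P_2(y'|x')=q^*(y)q^*(y'),
\]
again by \eqref{eq:rx2}. So $\eE\,\ell(\tilde w)=1$. By Markov's inequality and the union bound, the probability that some wrong message passes is at most $2^{-m\eta}$.

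These bounds are uniform in $(w,j)$. Averaging over $(W,J)$ shows that some fixed codebook has vanishing error probability.
\end{IEEEproof}

\subsection{Forwarding the Outputs of Receiver 2}\label{sec:boot}
We now prove the first inclusion in \eqref{eq:sandwich}. Take a sequence of codes without feedback that achieves $(R_1,R_2)$ on the augmented BC. Transmission over the original BC has two phases.
\begin{itemize}
\item In the first $n$ channel uses the transmitter sends a codeword of this code, and receiver~2 feeds back $Y_2^n$.
\item In the next $2m$ uses, where $m=\lceil n\log|\cY_2|/\gamma'\rceil$, it applies Lemma~\ref{lem:link} with $J=Y_2^n$ and with a fresh message $W$ for user~2.
\end{itemize}
Receiver~2 decodes its two messages from the two phases. Receiver~1 recovers $Y_2^n$ from the second phase and then applies the decoder of the augmented BC to $(Y_1^n,Y_2^n)$. By the union bound the error probability vanishes. Letting $n\to\infty$, $\gamma'\uparrow\gamma$ and $\eta\downarrow0$, the rates approach
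\[
\tau_0(R_1,R_2)+(1-\tau_0)(0,C_2),\qquad\tau_0\triangleq\frac{\gamma}{\gamma+2\log|\cY_2|}.
\]
The feedback rate is at most $\log|\cY_2|$. To meet the limit $\rho$, use this scheme for a fraction $\min\{1,\rho/\log|\cY_2|\}$ of the time. For the rest of the time, use a capacity achieving point-to-point code for user~2. Since $\Cr$ is closed, the inclusion follows with
\[
\tau=\tau_0\min\{1,\rho/\log|\cY_2|\}.
\]
This completes the proof of Theorem~\ref{thm:corner}.

\subsection{Improving on $\Cno$ for a Positive Marginal}\label{sec:positive}
From now on the BC is nowhere degraded. Since $C_2>0$, we have $\mu(p^*)>0$. By Lemma~\ref{lem:linear}, condition \eqref{eq:A} holds, and so Theorem~\ref{thm:corner} applies. Note also that \eqref{eq:L} and \eqref{eq:Delta} together imply $\lambda_0\le L$.

Let $P_1$ be positive. Lemma~\ref{lem:linear} gives \eqref{eq:L} with $L=K/c$, so $\lambda_0$ is finite. It also gives
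\[
I_r(X;Y_1,Y_2)=I_r(X;Y_1)+I_r(X;Y_2|Y_1)\ge(1+c/K)\,I_r(X;Y_1)
\]
for all $r$, whence $\laug\ge(1+c/K)\lambda_0$. Together with $\laug>1$ and \eqref{eq:nofbslope}, this yields
\[
\Lambda(\Cr)=\laug>\max\{1,\lambda_0\}\ge\Lambda(\Cno),
\]
which is the second assertion of Theorem~\ref{thm:main}.

\subsection{Improving on $\Cno$ in General}\label{sec:general}
When $P_1$ has zeros, $\laug$ may equal $\lambda_0$, and comparing the slopes is not enough. We show that if feedback gave no gain, then applying \eqref{eq:sandwich} repeatedly would force $\lambda_0$ to be infinite.

Assume \eqref{eq:L}, and suppose that $\Cr=\Cno$. Theorem~\ref{thm:corner} and \eqref{eq:nofbslope} give $1<\laug\le\max\{1,\lambda_0\}$, so $1<\lambda_0\le L$. To a pair $(U,X)$ we attach, besides $\delta$, the numbers
\[
a\triangleq I(X;Y_1|U),\qquad s\triangleq a-\delta,\qquad\nu\triangleq\sum_uP_U(u)\,\mu(r_u).
\]
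By Lemma~\ref{lem:slope}, $a\le\lambda_0\delta$. Every pair with $s>0$ therefore has $\delta>0$ and
\begin{equation}\label{eq:cap}
s/\delta\le\lambda_0-1 .
\end{equation}
Since $\lambda_0>1$, the same lemma provides a pair with $s>0$. Give it the index $0$.

Suppose that a pair with index $k$ and $s_k>0$ has been found. By Lemma~\ref{lem:linear}, it satisfies $I(X;Y_1,Y_2|U)\ge a_k+c\nu_k$. Hence $(a_k+c\nu_k,\,C_2-\delta_k)\in\Caug$, and \eqref{eq:sandwich} gives
\[
\bigl(\tau(a_k+c\nu_k),\ C_2-\tau\delta_k\bigr)\in\Cr=\Cno .
\]
Apply \eqref{eq:KM} to this point, and give the resulting pair the index $k+1$. The two inequalities in \eqref{eq:KM} read
\[
\delta_{k+1}\le\tau\delta_k,\qquad s_{k+1}\ge\tau(s_k+c\nu_k).
\]
In particular $s_{k+1}>0$, so the construction continues, and for all $k$,
\begin{equation}\label{eq:rec}
s_k\ge\tau^ks_0,\qquad\frac{s_{k+1}}{\delta_{k+1}}\ge\frac{s_k}{\delta_k}+c\,\frac{\nu_k}{\delta_k}.
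\end{equation}

It remains to bound $\nu_k/\delta_k$ from below. The number $\nu_k$ is the error probability of the best guess of $X$ from $U$. It is positive because $a_k>0$. By Fano's inequality,
\begin{equation}\label{eq:fano}
s_k+\delta_k=a_k\le H(X|U)\le h(\nu_k)+\nu_k\log|\cX|\le\nu_k\log\frac{3|\cX|}{\nu_k}.
\end{equation}
The last expression is at most $A\sqrt{\nu_k}$, where $A\triangleq\sup_{0<t\le1}\sqrt t\,\log(3|\cX|/t)$ is finite. With the first part of \eqref{eq:rec}, this gives $\nu_k\ge(\tau^ks_0/A)^2$. Using \eqref{eq:fano} once more,
\[
\frac{\delta_k}{\nu_k}\le\log\frac{3|\cX|}{\nu_k}\le\log\frac{3|\cX|A^2}{s_0^2}+2k\log\frac1\tau\le B(k+1)
\]
for a constant $B>0$ that does not depend on $k$. The second part of \eqref{eq:rec} now shows that
\[
\frac{s_k}{\delta_k}\ge\frac cB\sum_{i=1}^k\frac1i\ \longrightarrow\ \infty,
\]
which contradicts \eqref{eq:cap}. Thus $\Cr\ne\Cno$, and Theorem~\ref{thm:main} is proved.

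\section{Conclusion}\label{sec:conc}
We have shown that feedback enlarges the capacity region of almost every discrete memoryless BC, and that an arbitrarily small feedback rate from one receiver is enough. Near a corner point, such feedback is worth as much, to first order, as handing the outputs of that receiver to the other one.

Three matters are left open. We do not determine the whole feedback capacity region, and the factor $\tau$ that we obtain may be very small. For oppositely skewed binary input BCs, Theorem~\ref{thm:corner} still applies, but both corner slopes are infinite and our comparison with \eqref{eq:KM} is inconclusive. Finally, the scheme needs the transmitter to learn some outputs exactly. For passive noisy feedback, the Gaussian results of~\cite{RPPW20} suggest a threshold behaviour, and we do not know its form for discrete channels.

\appendices
\section{Proof of Lemma~\ref{lem:linear}}
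\begin{IEEEproof}
Let $\phi(r)$ be any of the four quantities in \eqref{eq:four}. It is nonnegative and concave in $r$. For instance, $I_r(X;Y_2|Y_1)=H(Y_2|Y_1)-H(Y_2|X,Y_1)$. The first term is concave in the law of $(Y_1,Y_2)$, which is linear in $r$, and the second term is linear in $r$.

Let $c_0>0$ be the least value of the four quantities over all uniform distributions on two letters. Given $r$, let $x_0$ be a most likely letter and let $x_1$ be a most likely letter among the others. Then $r(x_1)\ge\mu(r)/(|\cX|-1)$. Moreover, $r$ is a mixture in which the uniform distribution on $\{x_0,x_1\}$ has weight $2r(x_1)$. By concavity and nonnegativity,
\[
\phi(r)\ge2r(x_1)\,c_0\ge\frac{2c_0}{|\cX|-1}\,\mu(r).
\]

If $P_1$ is positive, then $K\triangleq\max_{x,x'}D(P_1(\cdot|x)\|P_1(\cdot|x'))$ is finite, and it is positive because $C_1>0$. Hence
\[
I_r(X;Y_1)\le\sum_xr(x)\,D\bigl(P_1(\cdot|x)\,\|\,P_1(\cdot|x_0)\bigr)\le K\mu(r),
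\]
as claimed.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Shannon56} C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, 1956.
\bibitem{Gamal78} A.~El Gamal, ``The feedback capacity of degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.
\bibitem{Dueck80} G.~Dueck, ``Partial feedback for two-way and broadcast channels,'' \emph{Inform. Control}, vol.~46, 1980.
\bibitem{OL84} L.~H. Ozarow and S.~K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.
\bibitem{Kramer03} G.~Kramer, ``Capacity results for the discrete memoryless network,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~1, 2003.
\bibitem{SW13} O.~Shayevitz and M.~Wigger, ``On the capacity of the discrete memoryless broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3, 2013.
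\bibitem{VP13} R.~Venkataramanan and S.~S. Pradhan, ``An achievable rate region for the broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.
\bibitem{GT09} L.~Georgiadis and L.~Tassiulas, ``Broadcast erasure channel with feedback: Capacity and algorithms,'' in \emph{Proc. Workshop on Network Coding, Theory, and Applications}, 2009.
\bibitem{Wang12} C.-C. Wang, ``On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012.
\bibitem{WW16} Y.~Wu and M.~Wigger, ``Coding schemes with rate-limited feedback that improve over the no feedback capacity for a large class of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016. arXiv:1401.6219.
\bibitem{BW17} A.~Bracher and M.~Wigger, ``Feedback and partial message side-information on the semideterministic broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~8, 2017. arXiv:1508.01880.
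\bibitem{HLL26} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{RPPW20} A.~N. Ravi, S.~R.~B. Pillai, V.~M. Prabhakaran, and M.~Wigger, ``On the capacity enlargement of Gaussian broadcast channels with passive noisy feedback,'' arXiv:2009.08765, 2020.
\bibitem{SF11} O.~Shayevitz and M.~Feder, ``Optimal feedback communication via posterior matching,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, 2011.
\bibitem{NKE16} C.~Nair, H.~Kim, and A.~El Gamal, ``On the optimality of randomized time division and superposition coding for the broadcast channel,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2016.
\bibitem{GamalKim11} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{Gallager68} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
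\bibitem{Marton79} K.~Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, 1979.
\bibitem{NE07} C.~Nair and A.~El Gamal, ``An outer bound to the capacity region of the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~1, 2007.
\bibitem{Shannon58} C.~E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Develop.}, vol.~2, no.~4, 1958.
\end{thebibliography}

\end{document}
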